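\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
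\title[Integral Riemann-Roch for quotients]{Integral Riemann-Roch for quotients in oriented cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Edidin-Graham formula for quotients by proper group actions to integral coefficients and to oriented theories of every finite height. For a theory obtained from algebraic cobordism, continuous push-forwards along all proper maps of quotient Deligne-Mumford stacks exist exactly when the formal group has finite, locally constant height at the relevant primes. The Riemann-Roch formula between two theories is a sum over fixed loci of commuting tuples, and it holds exactly when the length of the tuples equals the drop in height. As applications we compute every Adams operation $\psi_k$ on sheaves of invariants with only $k$ inverted, and obtain formulas for simplicial toric varieties.
\end{abstract}
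\maketitle

\section{Introduction}
Let $X$ be a smooth complex scheme with a proper action of a linear algebraic group $G$, and assume that the quotient $Y$ is a scheme. A class $\alpha\in K^G(X)$ has a class of invariants $\alpha^G\in G_0(Y)$. For diagonalizable $G$, Edidin and Graham \cite[Theorem 3.1]{EG03} expressed the Todd class $\tau_Y(\alpha^G)\in CH_*(Y)\otimes\C$ as a sum over the fixed loci $X^h$. Formulas of this kind go back to Kawasaki \cite{Ka} and To\"en \cite{To}. They are now known for arbitrary groups, singular spaces and higher $K$-theory \cite{EG05,EG08,KS}.

All of these results have coefficients in a $\Q$-algebra, and for quotients this loses a great deal. For example, if $\mu_m$ acts on $\mathbb A^n$ by scalars, then $G_0(\mathbb A^n/\mu_m)$ has a torsion subgroup of order $m^{n-1}$, while a rational formula records only the rank. In this paper we prove a Riemann-Roch theorem for quotients which needs no rational coefficients, in the setting of general oriented theories. There are two questions to answer.

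The first is what should replace $\alpha\mapsto\alpha^G$. It ought to be a push-forward along $\pi\colon[X/G]\to Y$, but $\pi$ is not representable. Theorem \ref{t.push} constructs push-forwards along all proper maps, and shows that they are unique, under a finiteness condition on the group law. For theories obtained from algebraic cobordism the condition is also necessary. It holds for $K$-theory and for the algebraic Morava $K$- and $E$-theories.

The second is how $\pi_*$ interacts with a multiplicative operation $H\to H'$. Theorem \ref{t.rr} gives a formula whose terms come from the fixed loci of homomorphisms $h\colon\prod_p\Z_p^{r_p}\to G$. It holds for all proper maps if and only if
$$\operatorname{height}_p(H)=\operatorname{height}_p(H')+r_p$$
for every relevant prime $p$. The theorem of \cite{EG03} is the case of the Chern character. There the height drops from $1$ to $0$ at every prime, so one sums over single elements of $G$.

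For the Adams operation $\psi^k$ only the elements whose order divides a power of $k$ contribute, and only $k$ has to be inverted (Corollary \ref{c.adams}). If $k$ is prime to the orders of the stabilizers, the result reads
\begin{equation}\label{e.intro}
\psi_k(\alpha^G)=\left(\frac{\psi^k(\alpha)}{\theta^k(T^*_{[X/G]})}\right)^{G}\quad\text{in } G_0(Y)[1/k].
\end{equation}
This retains the torsion at the primes dividing those orders. For Morava $E$-theory of height $n$ one sums over commuting $n$-tuples (Corollary \ref{c.morava}).

For smooth varieties, Riemann-Roch for general operations is due to Panin and Smirnov \cite{Pa}. Soul\'e \cite{So} treated Adams operations on singular schemes, and K\"ock \cite{Ko} treated them for equivariant projective morphisms. Heller and Malag\'on-L\'opez \cite{HM} identified the cobordism of $X/G$ with the equivariant cobordism of $X$ after tensoring with $\Q$.

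The role of height comes from topology. Commuting tuples appear in the character theories of Hopkins-Kuhn-Ravenel \cite{HKR} and Stapleton \cite{Sta}. Duality for finite groups in Morava $K$-theory \cite{GS,Str} gives push-forwards for topological orbifolds \cite{Ch,AMS}, and Ganter \cite{Ga} proved the integrality of the resulting genera for quotients by finite groups. The closest result to Corollary \ref{c.morava} is Yan's Riemann-Roch formula \cite[\S5.4]{Yan}, which compares topological $E$-theory push-forwards of orbifolds with rational cohomology. Our formulas take values in algebraic theories of the singular scheme $Y$, and the target theory may have torsion and positive height. We use none of these topological results.

The proof reduces every proper map to representable maps and gerbes of roots of line bundles. For such a gerbe, both the push-forward and the Riemann-Roch formula are read off from the class of the diagonal. This use of the diagonal is modelled on \cite{Str,HL} and on the treatment of projective space in \cite{Pa}. It takes the place of the localization theorem in \cite{EG03}. We work over $\C$ and do not consider higher $K$-groups.

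\section{Background}

\subsection{Quotient stacks}
Fix a set $S$ of primes, possibly all of them. The letter $m$ denotes a positive integer with prime factors in $S$. Schemes are separated and of finite type over $\C$. A vector bundle is \emph{faithful} if every stabilizer acts faithfully on its fiber.

By a \emph{stack} we mean a separated Deligne-Mumford stack of finite type over $\C$ which has a faithful vector bundle, whose coarse space is a scheme, and whose stabilizers have orders with prime factors in $S$. The stacks $[X/G]$ of the introduction qualify when $S$ is large enough. This class is closed under fiber products, locally closed substacks, finite covers, vector bundles, projective bundles and blow-ups. Functorial resolution of singularities applies to it.

A line bundle on which all stabilizers act trivially descends to the coarse space. Consequently a representable proper morphism with a relatively ample line bundle induces a morphism of the same kind on coarse spaces.

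For a line bundle $M$ on $\cY$, the \emph{root gerbe} $q\colon\sqrt[m]{M}\to\cY$ classifies line bundles $L$ with an isomorphism $L^m\simeq M$. It is smooth and proper over $\cY$, with the same coarse space. We also write $L$ for the universal root.

A stack is \emph{split} if some direct sum of line bundles on it is faithful. The complete flag bundle of a faithful bundle is split, because a finite group of triangular matrices injects into the diagonal torus.

\subsection{One-dimensional groups}
Let $R$ be a nonzero commutative ring. We use two kinds of groups $\G$ over $R$, each with a coordinate $x\in O:=\co(\G)$.
\begin{itemize}
\item Formal groups, with $\co(\G^r)=R[[x_1,\dots,x_r]]$.
\item For $k$ invertible in $R$, the completion $\G_{\mathrm m}^{(k)}$ of the multiplicative group along the roots of unity of order prime to $k$. Here $x=1-z^{-1}$, and $\co(\G^r)$ is the inverse limit of the rings $R[z_1,\dots,z_r]/((z_i^n-1)^j)_i$ over all $j$ and all $n$ prime to $k$.
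\end{itemize}
We write $\G$ additively, with variables $s,t$. Then $x(s+t)$ lies in the ideal $(x(s),x(t))$, and $x(ms)=x(s)\langle m\rangle(s)$ with $\langle m\rangle\in O$. In the second case $\langle m\rangle=1+z^{-1}+\dots+z^{1-m}$.

Let $O_m$ be $O$, viewed as an $O$-algebra through multiplication by $m$ on $\G$. Call $\G$ \emph{divisible} if each $O_m$ is free of finite rank $d_m$ and has bases $(v_i)$ and $(w_i)$, with $v_0=1$, such that
\begin{equation}\label{e.bez}
\langle m\rangle(s-t)\equiv\sum_i v_i(s)w_i(t)\pmod{x(ms-mt)}.
\end{equation}
The rank $d_m$ is multiplicative in $m$. A formal group over a field has \emph{height $n$ at $p$} if $x(ps)$ vanishes to order $p^n$. Thus $n=0$ when $p$ is invertible.

\begin{lemma}\label{l.group}
(1) The group $\G_{\mathrm m}^{(k)}$ is divisible, and $d_m$ is the largest divisor of $m$ prime to $k$.

(2) Let $R$ be complete for a finitely generated ideal $I$, possibly zero. Let $\G$ be a formal group whose height at each $p\in S$ has a constant finite value $n_p$ on $\Spec R/I$. Then $\G$ is divisible and $d_p=p^{n_p}$.
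\end{lemma}
\begin{proof}
(1) Write $m=m_1m_2$, where $m_1$ divides a power of $k$ and $m_2$ is prime to $k$. For $n$ prime to $k$, the functions $\langle m_1\rangle$ and $z^n-1$ have no common zero in a field over $R$. So $\langle m_1\rangle$ is a unit of $O$.

The substitution $z\mapsto z^{m_1}$ is bijective modulo $z^n-1$ and multiplies $z^n-1$ by a unit, so it is an automorphism of $O$. Hence $v_i=z^{-i}$ and $w_i=m_1z^i$, for $0\le i<m_2$, are bases of $O_m$. Modulo $x(ms-mt)$ we have $z(s-t)^{m_2}=1$, which gives \eqref{e.bez}.

(2) For $m=\prod p^{a_p}$ put $d=\prod p^{n_pa_p}$. The coefficient of $x^d$ in $x(ms)$ is a unit, and the earlier ones are nilpotent modulo $I$. Adding them to $I$ does not change the topology. By Weierstrass preparation over $O=R[[y]]$,
\begin{equation}\label{e.weier}
x(ms)-y=(\text{unit})\cdot P(x(s)),\qquad O_m=O[T]/(P),
\end{equation}
where $P$ is monic and $P\equiv T^d$ modulo $(I,y)$.

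Substitute $y=x(mt)$ and write $P(T)=(T-x(t))Q(T)$. The series $x(s-t)$ is a unit times the nonzerodivisor $x(s)-x(t)$. Therefore $\langle m\rangle(s-t)=\eta(s,t)Q(x(s))$ for a unit $\eta$. Modulo $x(ms-mt)$, the element $Q(x(s))$ is killed by $x(s)-x(t)$, so we may replace $\eta(s,t)$ by $\eta(t,t)$. The coefficients of $Q$ are monic polynomials in $x(t)$ over $O$ of degrees $d-1,\dots,0$, so they form a basis of $O_m$. This proves \eqref{e.bez} with $v_i=x^i$.
\end{proof}

\subsection{Oriented theories}
A \emph{theory} $H$ with group $\G$ assigns an $R$-module $H(\cX)$ to each stack, takes disjoint unions to direct sums, and has the following structure.
\begin{itemize}
\item[(T1)] There are functorial $R$-linear push-forwards for representable proper maps and pull-backs for smooth maps. They commute in Cartesian squares.
\item[(T2)] Classes $L_1,\dots,L_r\in\operatorname{Pic}\cX$ make $H(\cX)$ an $\co(\G^r)$-module. The operators $\varphi(L_1,\dots,L_r)$ commute with push-forward and pull-back. They are compatible with the maps $\G^r\to\G^{r'}$ given by integer matrices, addition corresponding to tensor product.
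\item[(T3)] If $i\colon\mathcal D\to\cP$ is a Cartier divisor, and $\rho\colon\cP\to\cY$ and $\rho i$ are smooth, then $i_*(\rho i)^*=x(\co(\mathcal D))\rho^*$.
\item[(T4)] For each $n$ there is $\omega\in\co(\G^n)$ such that $\rho_*\omega\rho^*$ is bijective for the flag bundle $\rho$ of every bundle of rank $n$. Here $\omega$ is evaluated on the tautological line bundles.
\item[(T5)] On smooth stacks, $H$ is a contravariant functor to commutative $R$-algebras, with $H(\mathrm{pt})=R$. The operators of (T2) are multiplication by natural classes. For representable proper maps the projection formula and transverse base change hold, and $g_*1$ is a unit if $g$ is also birational. The projective bundle theorem holds. The zero locus of a transverse section of $V$ has class $\eu(V)$.
\end{itemize}
In (T5), $\eu(V)=x(V)$, where $\varphi(V)$ denotes the product of the values of $\varphi\in O$ on the Chern roots of $V$.

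We call $H$ \emph{divisible} if $\G$ is divisible and, for every root gerbe, the map
\begin{equation}\label{e.gerbe}
H(\cY)\otimes_OO_m\to H(\sqrt[m]M),\qquad\beta\otimes\varphi\mapsto\varphi(L)q^*\beta,
\end{equation}
is bijective. Here $O$ acts on $H(\cY)$ through $M$. The next three subsections give the examples we need.

\subsection{$K$-theory}\label{ss.K}
Let $H=G_0\otimes R$. On smooth stacks $G_0$ is the Grothendieck ring of vector bundles \cite{Th}, and (T1)--(T5) are standard, with $\omega=1$. Some power $L^n$ of any line bundle comes from the coarse space. Then $L^n-1$ lowers the dimension of supports and is nilpotent, so we may take $\G=\G_{\mathrm m}^{(1)}$. Decomposing sheaves on a root gerbe by their $\mu_m$-weights shows that $H$ is divisible.

When $k$ is invertible we also need a summand, analogous to the geometric part of \cite{VV}. Over $\Z[1/k]$ there is an idempotent $e\in\co(\G_{\mathrm m}^{(1)})$ which cuts out $\co(\G_{\mathrm m}^{(k)})$, since $z^n-1$ and $(z^{nk^j}-1)/(z^n-1)$ generate the unit ideal. By the splitting principle, each vector bundle $V$ gives an idempotent operator $e(V)$ on $G_0(\cX)[1/k]$.

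For faithful $V$, the operator $e_\cX=e(V)$ does not depend on $V$. Indeed, $G_0$ of the generic gerbe of an integral closed substack embeds in the representation ring of the geometric stabilizer. There $e(V)$ is the characteristic function of the elements of order prime to $k$. So if $V'$ is also faithful, the idempotent $e(V)(1-e(V'))$ lowers the dimension of supports, and hence vanishes.

It follows that $e_\cX e(W)=e_\cX$ for every bundle $W$, and that $e_\cX=f^*e_\cY$ for representable $f\colon\cX\to\cY$. Also, the idempotent of a fiber product is the product of the idempotents of its two factors. Thus
$$K^{(k)}(\cX)=e_\cX(G_0(\cX)\otimes R),$$
with pull-backs $e_\cX f^*$, is a theory with group $\G_{\mathrm m}^{(k)}$. For every proper $f$, the map $Rf_*$ preserves these summands and satisfies (T1) and (T2). Applying the idempotent $e_\cY e(L)$ to \eqref{e.gerbe} shows that $K^{(k)}$ is divisible.

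\subsection{Theories obtained from cobordism}\label{ss.A}
We use the algebraic cobordism $\Omega_*$ of \cite{LM}, with the quasi-projectivity assumptions removed as in \cite{GK}. It has homotopy invariance, a right exact localization sequence and the projective bundle theorem, and it vanishes in negative degrees. As a module over the Lazard ring $\LL$, the group $\Omega_*(U)$ is generated by resolutions of subvarieties of $U$.

Let $R$ be complete for a finitely generated ideal $I$, possibly zero, and let $\G$ be a formal group over $R$. Put
$$A_l(U)=\Omega_*(U)\otimes_\LL R/I^l,\qquad A(\cX)=\varprojlim_{l,U}A_l(U).$$
Here $U$ runs over the schemes smooth over $\cX$, with smooth maps between them. We give $A(\cX)$ the inverse limit topology.

This is the usual Borel construction \cite{HM,Kr}. To see this, let $U_j(V)\subset V^{\oplus j}$ be the locus of spanning $j$-tuples in a bundle $V$. If the base is a scheme $U$, then $\Omega_*(U)\to\Omega_*(U_j(V))$ is bijective for large $j$, because the cobordism of the complement is generated in degrees where $\Omega_*(V^{\oplus j})$ vanishes. If $V$ is faithful on $\cX$, then $U_j(V)$ is a scheme. The two projections from $U\times_\cX U_j(V)$ therefore give $A(\cX)=\varprojlim_{l,j}A_l(U_j(V))$.

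Properties (T1)--(T5) are inherited from schemes. For (T4), take $\omega=\prod x_i^{n-i}$, the class of a point in the flag variety. On a scheme, $\rho_*\omega\rho^*$ is the identity when the bundle is trivial. So in general $\rho_*\omega\rho^*-1$ lowers the dimension of supports and is nilpotent. Likewise $g_*1-1$ is nilpotent for a birational map of smooth schemes.

\begin{lemma}\label{l.A}
Under the hypothesis of Lemma \ref{l.group}(2), $A$ is divisible, and the inverse of \eqref{e.gerbe} is continuous.
\end{lemma}
\begin{proof}
Both sides of \eqref{e.gerbe} are limits over the schemes $U$ smooth over $\cY$, so we may assume $\cY=U$. Then $U_j(L)$ is the complement of the zero section in the line bundle $\co(m)\otimes M^{-1}$ on $U\times\PP^{j-1}$. Writing $x=x(L)$, we get
\begin{equation}\label{e.lens}
A_l(U_j(L))=A_l(U)[x]\big/\big(x^j,\ x(L^m)-x(M)\big).
\end{equation}
This formula needs no hypothesis on the height. By \eqref{e.weier}, the second relation may be replaced by $P(x)$, with $y=x(M)$. Since $I$ and $y$ act nilpotently on $A_l(U)$, the first relation is redundant for large $j$. The group is then $\bigoplus_{i<d_m}x^iA_l(U)$. Now pass to the limit.
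\end{proof}

\subsection{Chow groups}\label{ss.C}
Let $CH_*$ denote the integral Chow groups of quotient stacks \cite{EIT}. They are torsion in negative degrees. The calculation \eqref{e.lens} gives
$$CH_*(\sqrt[m]M)=CH_*(\cY)[t]/(mt-c_1M).$$
So in each degree $q^*$ has an inverse up to multiplication by a power of $m$. Hence $CH_*\otimes R'$ is a divisible theory for any field $R'$ of characteristic zero. Its group is additive, and $d_m=1$.

For the same reason, if $R\subset R'$ is a power series ring over the Witt vectors of a perfect field, then
$$\widehat{CH}(\cX)=\big((CH_*(\cX)/\text{torsion})\,\widehat\otimes\,R\big)\otimes_RR'$$
is a divisible theory. The completion is at the maximal ideal of $R$.

\section{Invariants in an oriented theory}
An \emph{extension} of $H$ is a system of push-forwards for all proper maps which satisfies (T1) and (T2) and agrees with the given one on representable maps.

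\begin{thm}\label{t.push}
(1) A divisible theory has exactly one extension.

(2) Let $A$ be as in Section \ref{ss.A}, with $\Spec R/I$ connected. Then $A$ has an extension by continuous maps if and only if, for every $p\in S$, the height of $\G$ at $p$ is finite and constant on $\Spec R/I$.
\end{thm}

\begin{remark}\label{r.push}
By uniqueness, the extension of $G_0\otimes R$ or $K^{(k)}$ is $Rf_*$, so that $\pi_*\alpha=\alpha^G$. For rational Chow groups it is Vistoli's push-forward \cite{Vi}, and $\pi_*$ is the map $\phi$ of \cite{EG03}. Part (2) gives extensions for the Morava $K$- and $E$-theories. It rules out continuous extensions for integral cobordism and integral Chow groups when $S\ne\emptyset$.
\end{remark}

We prove the theorem in five steps.

\medskip
{\em Step 1. Torsors.} Let $N$ be a line bundle on $\cZ$ with $N^m\simeq\co$, and let $\sigma\colon\mathcal T=\{v\in N: v^m=1\}\to\cZ$ be its $\mu_m$-torsor. In any theory we have Quillen's formula \cite{Qu}
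\begin{equation}\label{e.torsor}
\sigma_*\sigma^*=\langle m\rangle(N).
\end{equation}
Indeed, let $\rho$ be the projective completion of $N$, with zero section $i\colon\cZ_0\to\PP(N\oplus\co)$. The function $1-v^{-m}$ has divisor $\mathcal T-m\cZ_0$. Applying (T3) twice gives
$$\sigma_*\sigma^*=\rho_*\,x(\co(m\cZ_0))\rho^*=\rho_*\langle m\rangle(\co(\cZ_0))\,i_*=\langle m\rangle(N).$$

\medskip
{\em Step 2. Root gerbes.} Suppose $H$ is divisible. There is a unique $O$-linear map $\ell\colon O_m\to O$ with $\sum\ell(v_i)w_i=1$ in $O_m$. Using \eqref{e.gerbe}, define $q_*=\mathrm{id}\otimes\ell$.

By its form, $q_*$ commutes with the operators of line bundles from the base. In Cartesian squares it commutes with smooth pull-backs, with representable push-forwards, and with the push-forward along a second root gerbe. Over a smooth stack it satisfies the projection formula.

A section $\sigma$ of $q$ is given by a root $L_0$ of $M$, and $\sigma$ is the torsor of $L\otimes q^*L_0^{-1}$. By \eqref{e.torsor} and \eqref{e.bez},
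\begin{equation}\label{e.section}
\sigma_*\beta=\sigma_*\sigma^*q^*\beta=\sum_iv_i(L)\,q^*\big(w_i(L_0)\beta\big).
\end{equation}
The definition of $\ell$ now gives $q_*\sigma_*=\mathrm{id}$.

More generally, suppose that $a\colon\cX\to\sqrt[m]M$ and $qa$ are both representable and proper. Then $a$ factors through a section of the pulled-back gerbe over $\cX$, and so
\begin{equation}\label{e.rep}
q_*a_*=(qa)_*.
\end{equation}
By iteration, $q_*$ is defined when $q$ is a fiber product of root gerbes over a common base. It does not depend on the order of the factors, and \eqref{e.rep} still holds.

Any extension must agree with our $q_*$. To see this, apply \eqref{e.section} to the diagonal $\Delta$ of $q$, which is a section of $\pr_2$. For an arbitrary extension, functoriality and base change give
$$q^*\beta=\pr_{2*}\Delta_*q^*\beta=\sum_iw_i(L)\,q^*q_*\big(v_i(L)q^*\beta\big).$$
Since $(v_i)$ and $(w_i)$ are bases, this determines $q_*$.

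\medskip
{\em Step 3. Split stacks.} Call $f\colon\cX\to\cY$ \emph{elementary} if $f=bqa$, where $a$ and $b$ are representable and proper and $q$ is a fiber product of root gerbes. Put $f_*=b_*q_*a_*$.

To see that this is well defined, take two factorizations $b_iq_ia_i$, with $q_i\colon\cZ_i'\to\cZ_i$. They give a third,
$$\cX\to\cZ_1'\times_\cY\cZ_2'\to\cZ_1\times_\cY\cZ_2\to\cY.$$
In the third, push forward along $q_2$ first. By \eqref{e.rep} the result is the push-forward along the representable map $\cX\to\cZ_1'\times_\cY\cZ_2$. Commuting $q_{1*}$ with the push-forward along the base change of $b_2$, we obtain $b_{1*}q_{1*}a_{1*}$. By symmetry we also obtain $b_{2*}q_{2*}a_{2*}$.

Thus $f_*$ is well defined. It commutes with smooth base change and with the operators (T2). It is compatible with composition with representable proper maps on either side.

Now let $\cX$ be split and $f$ proper, and let $\bar X\to\bar Y$ be the induced proper map of coarse spaces. Choose line bundles $L_i$ with faithful sum, and $m$ such that each $L_i^m$ descends to a bundle $M_i$ on $\bar X$. Let $\mathcal G\to\bar X$ be the fiber product of the $\sqrt[m]{M_i}$. The map $\cX\to\mathcal G$ is representable, so
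\begin{equation}\label{e.fact}
\cX\to\mathcal G\times_{\bar Y}\cY\to\bar X\times_{\bar Y}\cY\to\cY
\end{equation}
shows that $f$ is elementary.

Moreover, $(gf)_*=g_*f_*$ for every elementary $g\colon\cY\to\cZ$. It suffices to check this when $g$ is a root gerbe. Then $\cZ$ has coarse space $\bar Y$, and the last map of \eqref{e.fact} is a base change of $\bar X\times_{\bar Y}\cZ\to\cZ$. Commuting $g_*$ past it produces an elementary factorization of $gf$, as required.

\medskip
{\em Step 4. Arbitrary stacks.} Let $f\colon\cX\to\cY$ be proper. Let $\rho\colon\cF\to\cX$ be the flag bundle of a faithful bundle, and put $\nu=\rho_*\omega\rho^*$. Since $\cF$ is split, we can define
$$f_*=(f\rho)_*\,\omega\rho^*\nu^{-1}.$$
Let $g\colon\cW\to\cX$ be proper with $\cW$ split, and use primes for the base changes of $\rho$, $g$ and $\nu$. Step 3 gives $\omega\rho^*g_*=g'_*\omega\rho'^*$, and hence $\nu g_*=g_*\nu'$. Therefore
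\begin{equation}\label{e.char}
f_*g_*=(f\rho g')_*\,\omega\rho'^*\nu'^{-1}=(fg)_*\rho'_*\omega\rho'^*\nu'^{-1}=(fg)_*.
\end{equation}

As $\rho_*$ is surjective, \eqref{e.char} characterizes $f_*$. So $f_*$ is independent of choices and agrees with Step 3 on elementary maps. Functoriality, base change and (T2) can be tested after composing with $\rho_*$, where they follow from \eqref{e.char} and Step 3.

Any extension agrees with ours on $f\rho$ by Step 2, and hence on $f$. This proves (1). With Lemma \ref{l.A} it also proves sufficiency in (2), since every map used is continuous.

\medskip
{\em Step 5. Necessity.} Suppose $A$ has a continuous extension. Let $p\in S$, and consider the root gerbe $q\colon B\mu_p\to\mathrm{pt}$. The powers of $x=x(L)$ tend to zero, so there is $n$ with $q_*(x^j)\in I$ for $j\ge n$. Write $\langle p\rangle(s-t)=\sum_jx(s)^j\varphi_j(t)$. By \eqref{e.torsor}, continuity and base change,
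$$x^n=\pr_{2*}\Delta_*(x^n)=\sum_jq_*(x^{n+j})\,\varphi_j(L).$$
So $x^n$ vanishes in $A_1(U_{n+1}(L))$. By \eqref{e.lens}, $x^n$ lies in the ideal $(x^{n+1},x(ps))$ of $(R/I)[[x]]$. Hence $x^n=x(ps)\varphi$ for some series $\varphi$.

The orders of vanishing of these two factors are upper semicontinuous functions on $\Spec R/I$, and their sum is $n$. They are therefore finite and constant. \qed

\section{The Riemann-Roch theorem for quotients}

\subsection{Characters and Todd classes}
Choose integers $r_p\ge0$ and put $\Lambda=\prod_{p\in S}\Z_p^{r_p}$. Homomorphisms from $\Lambda$ are always assumed to factor through some $\Lambda/m\Lambda$. Let $\Lambda\cX$ be the stack of objects of $\cX$ together with a homomorphism from $\Lambda$ to their automorphism group. It is finite over $\cX$, and it equals $\cX$ when $\cX$ is a scheme. We write $\tilde f\colon\Lambda\cX\to\Lambda\cY$ for the map induced by $f$. For a quotient stack,
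\begin{equation}\label{e.sectors}
\Lambda[X/G]=\coprod_{[h]}\cX_h,\qquad\cX_h=[X^h/Z(h)],
\end{equation}
where $[h]$ runs over the conjugacy classes in $\Hom(\Lambda,G)$ and $Z(h)$ is the centralizer.

A bundle $V$ on $\cX$ splits on $\Lambda\cX$ into eigenbundles $V_\chi$, indexed by the characters of $\Lambda$. If $\cX$ is smooth, then $\Lambda\cX$ is smooth with tangent bundle $(T_\cX)_1$. The construction commutes with fiber products. It preserves transversality, since taking invariants under a finite group is exact.

Let $H$ and $H'$ be divisible theories, and use primes for the data of $H'$. Suppose we are given:
\begin{itemize}
\item ring homomorphisms $c\colon H(\cZ)\to H'(\cZ)$ for smooth $\cZ$, commuting with pull-back;
\item ring homomorphisms $\epsilon\colon H(B(\Lambda/m\Lambda))\to R'$, compatible as $m$ varies, which extend $c\colon R\to R'$.
\end{itemize}
For $m$ sufficiently divisible, the action of $\Lambda$ defines a map $\Lambda\cX\times B(\Lambda/m\Lambda)\to\cX$, under which $V$ pulls back to $\bigoplus V_\chi\boxtimes\chi$. For smooth $\cX$, pull-back along this map and \eqref{e.gerbe} give a natural ring homomorphism
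$$\ch\colon H(\cX)\to H(\Lambda\cX)\otimes_RH(B(\Lambda/m\Lambda))\xrightarrow{\ c\otimes\epsilon\ }H'(\Lambda\cX).$$

We call $\ch$ \emph{admissible} if there are units $u_\chi\in\co(\G')$ such that, for every line bundle $L$ on a smooth stack,
$$(c\otimes\epsilon)\big(x(L\boxtimes\chi)\big)=\begin{cases}x'(L)u_1(L)&\text{if }\chi=1,\\ u_\chi(L)&\text{if }\chi\ne1.\end{cases}$$
This says that the denominators of the Riemann-Roch formula are invertible. In that case put
$$\Td(V)=\prod_\chi u_\chi(V_\chi)^{-1},\qquad\tau_\cX(\alpha)=\ch(\alpha)\Td(T_\cX)\in H'(\Lambda\cX).$$

\subsection{Statement and proof}
All push-forwards below are those of Theorem \ref{t.push}.

\begin{thm}\label{t.rr}
Let $H$ and $H'$ be divisible theories, and let $\ch$ be admissible.

(1) The identity $\tau_\cY f_*=\tilde f_*\tau_\cX$ holds for all proper maps $f\colon\cX\to\cY$ of smooth stacks if and only if
\begin{equation}\label{e.height}
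d_p=p^{r_p}d'_p\quad\text{for all }p\in S.
\end{equation}
Assume \eqref{e.height} in parts (2) and (3).

(2) Let $\cX=[X/G]$ be smooth, with coarse space $\pi\colon\cX\to Y$. Let $\tau_Y\colon H(Y)\to H'(Y)$ satisfy $\tau_Y\rho_*=\rho_*\tau_Z$ for all proper maps $\rho\colon Z\to Y$ from smooth schemes. Then
\begin{equation}\label{e.main}
\tau_Y(\pi_*\alpha)=\sum_{[h]}\pi_{h*}\left(\frac{\ch(\alpha)|_{\cX_h}}{u_1(T_h)\prod_{\chi\ne1}u_\chi(N_{h,\chi})}\right).
\end{equation}
Here $T_h$ is the tangent bundle of $\cX_h$, $N_h$ is the normal bundle of $\cX_h\to\cX$, and $\pi_h\colon\cX_h\to Y$ is the natural map.

(3) If $H=G_0\otimes R$, then $\tau$ extends uniquely to all stacks, singular or not, so as to commute with all proper push-forwards. In particular, the map $\tau_Y$ of (2) exists and is unique.
\end{thm}

Call a proper map of smooth stacks \emph{good} if it satisfies the identity in (1). A composite of good maps is good. We omit pull-backs from the notation when no confusion can result.

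\medskip
{\em Step 1. Closed embeddings are good.} First let $i\colon\cX\to\cY$ be the zero locus of a transverse section of $V$. Then $\tilde i$ is the zero locus of a transverse section of $V_1$. Admissibility and the splitting principle give
\begin{equation}\label{e.euler}
\ch(i_*1)=\ch(\eu V)=\eu(V_1)\Td(V)^{-1}=\tilde i_*(1)\Td(V)^{-1}.
\end{equation}

For a general closed embedding $i$ with normal bundle $N$, let $\cM$ be the blow-up of $\cY\times\PP^1$ along $\cX\times0$. Let $j\colon\cX\times\PP^1\to\cM$ be the natural embedding, with normal bundle $\mathcal N$. For $\alpha\in H(\cX)$ put
$$\delta=\ch(j_*\alpha)-\tilde j_*\big(\ch(\alpha)\Td(\mathcal N)^{-1}\big)\in H'(\Lambda\cM).$$
The fiber of $\cM$ over $0$ is the sum of two smooth divisors, $\mathcal D_1=\PP(N\oplus\co)$ and $\mathcal D_2$.

The class $\delta$ vanishes on $\Lambda\mathcal D_2$, because $j$ misses $\mathcal D_2$. The map $j$ meets $\mathcal D_1$ transversally in the zero locus of a transverse section of $N(1)$, and $\alpha$ extends to $\mathcal D_1$. So $\delta$ vanishes on $\Lambda\mathcal D_1$ by \eqref{e.euler}. Applying \eqref{e.euler} to these two divisors, we find $\ch(x(\co(\mathcal D_a)))\,\delta=0$ for $a=1,2$.

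Let $\iota\colon\cY\to\cM$ be the fiber over $\infty$. Its class $x(\co(\mathcal D_1+\mathcal D_2))$ lies in the ideal generated by the two classes $x(\co(\mathcal D_a))$. Using \eqref{e.euler} once more, we get $\tilde\iota_*\tilde\iota^*\delta=0$. The projection $\cM\to\cY$ splits $\tilde\iota_*$, so $\tilde\iota^*\delta=0$. This says that $\ch(i_*\alpha)=\tilde i_*(\ch(\alpha)\Td(N)^{-1})$. Multiplying by $\Td(T_\cY)$ shows that $i$ is good.

\medskip
{\em Step 2. Projective bundles and root gerbes.} Let $q\colon\cP\to\cY$ be one of these, with $\cY$ smooth. Suppose for the moment that its diagonal $\Delta$ is good.

Let $a_0=1,a_1,\dots,a_{d-1}$ be the basis of $H(\cP)$ over $H(\cY)$ given by the projective bundle theorem, or by the $v_i(L)$. It remains a basis after base change. So we can write $\Delta_*1=\sum\pr_1^*a_i\cdot\pr_2^*b_i$. Multiplying by $\pr_1^*\alpha$ and applying $\pr_{2*}$ gives
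\begin{equation}\label{e.d1}
\alpha=\sum_iq_*(\alpha a_i)\,b_i\qquad(\alpha\in H(\cP)).
\end{equation}
Since $\Delta$ is good, $\sum\pr_1^*\ch(a_i)\cdot\pr_2^*\ch(b_i)=\tilde\Delta_*(\Td(T_q)^{-1})$. The same calculation in $H'$ gives
\begin{equation}\label{e.d2}
\xi=\sum_i\tilde q_*\big(\xi\ch(a_i)\Td(T_q)\big)\ch(b_i)\qquad(\xi\in H'(\Lambda\cP)).
\end{equation}
The projection formula is available here because, as described below, $\tilde q$ is a disjoint union of projective bundles or root gerbes.

By \eqref{e.d2}, the $d$ classes $\ch(b_i)$ generate $H'(\Lambda\cP)$ over $H'(\Lambda\cY)$. If this module is free of rank $d$, they form a basis. In that case, apply $\ch$ to \eqref{e.d1}, put $\xi=\ch(\alpha)$ in \eqref{e.d2}, and compare the coefficients of $\ch(b_0)$. We obtain $\ch(q_*\alpha)=\tilde q_*(\ch(\alpha)\Td(T_q))$, so $q$ is good.

If $\cP=\PP(V)$, then $\Delta$ is good by Step 1. Moreover $\Lambda\cP=\coprod_\chi\PP(V_\chi)$, so the module is free of rank $\operatorname{rk}V=d$. Thus projective bundles are good.

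If $\cP=\sqrt[m]M$, then $\Delta$ is a $\mu_m$-torsor. It is therefore a closed embedding followed by a projective bundle, and so it is good. Consider a component of $\Lambda\cY$ on which $\Lambda$ acts on $M$ by $\chi$. Over it, $\Lambda\cP$ consists of one copy of $\sqrt[m]M$ for each character $\chi'$ with $\chi'^m=\chi$. There are $|\Lambda/m\Lambda|$ such characters, so the module is free of rank $|\Lambda/m\Lambda|\,d'_m$. Under \eqref{e.height} this equals $d_m$. Thus \eqref{e.height} implies that root gerbes are good.

Conversely, suppose $q\colon B\mu_p\to\mathrm{pt}$ is good. By \eqref{e.section}, the classes $b_i=w_i(L)$ form a basis. So \eqref{e.d1} gives $q_*(a_ib_j)=\delta_{ij}$, and hence $\tilde q_*(\ch(a_i)\ch(b_j))=\delta_{ij}$. The $d_p$ generators $\ch(b_j)$ are therefore independent, which forces $d_p=p^{r_p}d_p'$. This proves necessity in (1). From now on we assume \eqref{e.height}.

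\medskip
{\em Step 3. Split sources with quasi-projective coarse space.} Let $\cW$ be such a stack, and let $f\colon\cW\to\cY$ be a proper map, with $\cW$ and $\cY$ smooth. We show that $f$ is good.

Choose line bundles $L_1,\dots,L_r$ with faithful sum, where $r\ge1$. After twisting them by an ample bundle from the coarse space, we may assume that each $L_i^m$ descends to a very ample bundle. We obtain a representable quasi-finite map $a\colon\cW\to\cP$, where $\cP$ is a product of root gerbes over projective spaces. By Zariski's main theorem, $a$ is quasi-affine.

Every coherent sheaf on $\cP$ is a quotient of a vector bundle. Hence $a$ lifts to an immersion of $\cW$ into a vector bundle $E$ on $\cP$. Also, for a faithful bundle $V$ on $\cY$, there is a bundle $E'$ on $\cP$ with a surjection $a^*E'\to f^*V$.

Over $\cW\times\cY$ we have maps
$$\cW\to\Isom(f^*V,V)\to\Hom(a^*E',V).$$
The first is a section of a representable separated map to $\cW$, so it is a closed embedding. The second is an immersion. Thus $\cW$ is immersed in the bundle $E\oplus\Hom(E',V)$ over $\cP\times\cY$.

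Since $\cW$ is proper over $\cY$, it is closed in the projective completion of this bundle. So $f$ is a closed embedding followed by projective bundles and root gerbes, and it is good.

\medskip
{\em Step 4. Proof of (1) and (2).} Let $\cX$ be smooth, with coarse space $Y$. Choose a proper birational map $\rho\colon Z\to Y$ with $Z$ smooth and quasi-projective. Resolve the components of $\cX\times_YZ$ which dominate components of $\cX$, and then take the flag bundle of a faithful bundle. This gives a stack $\cW$ as in Step 3, with proper maps $g\colon\cW\to\cX$ and $g'\colon\cW\to Z$. By (T4) and (T5), $g_*$ is surjective.

For $f$ as in (1), both $g$ and $fg$ are good. So $\tau_\cY f_*g_*=\tilde f_*\tilde g_*\tau_\cW=\tilde f_*\tau_\cX g_*$, which proves (1). Similarly,
$$\tau_Y\pi_*g_*=\tau_Y\rho_*g'_*=\rho_*\tau_Zg'_*=\rho_*\tilde g'_*\tau_\cW=\tilde\pi_*\tilde g_*\tau_\cW=\tilde\pi_*\tau_\cX g_*.$$
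Hence $\tau_Y\pi_*=\tilde\pi_*\tau_\cX$. By \eqref{e.sectors}, this is \eqref{e.main}.

\medskip
{\em Step 5. Proof of (3).} For each stack $\cX$ we seek a map $\tau_\cX$ such that $\tau_\cX g_*=\tilde g_*\tau_\cW$ for all proper $g\colon\cW\to\cX$ with $\cW$ smooth. The images of these $g_*$ generate $H(\cX)$. So such maps are unique, and they commute with all proper push-forwards.

We construct them by induction on the dimension, and we may assume $\cX$ reduced. Let $\cX'\to\cX$ be a resolution which is an isomorphism off a nowhere dense closed substack $\cZ$. Let $\mathcal E$ be the preimage of $\cZ$. Comparing the two localization sequences gives an exact sequence
$$H(\mathcal E)\to H(\cZ)\oplus H(\cX')\to H(\cX)\to0.$$
By the inductive hypothesis for $\mathcal E$ and $\cZ$, the maps $\tau_\cZ$ and $\tau_{\cX'}$ induce a map $\tau_\cX$.

Let $\cW$ be smooth, connected and proper over $\cX$. If it maps into $\cZ$, the required identity holds by induction. Otherwise some smooth representable modification $\cW'\to\cW$ maps to $\cX'$. The identity then follows from (1) and the surjectivity of $H(\cW')\to H(\cW)$. \qed

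\section{Adams operations, Morava $E$-theory and toric varieties}
In this section $S$ is the set of all primes. The group $G$ is any linear algebraic group acting properly on a smooth scheme $X$, with quotient scheme $Y$.

\subsection{The Chern character}
Take $H=G_0\otimes\C$ and $H'=CH_*\otimes\C$, with $r_p=1$ for all $p$. Let $\gamma$ be the standard topological generator of $\Lambda$, and identify $h$ with $h(\gamma)\in G$. Let $c$ be the Chern character, and put $\epsilon(\chi)=\chi(\gamma)$. Then
$$u_1=\frac{1-\exp(-t)}t,\qquad u_\chi=1-\chi(\gamma)^{-1}\exp(-t).$$
We have $d_p=p$ and $d'_p=1$, so \eqref{e.height} holds. By uniqueness, $\tau_Y$ is the Baum-Fulton-MacPherson map. In view of Remark \ref{r.push}, formula \eqref{e.main} for diagonalizable $G$ is \cite[Theorem 3.1]{EG03}.

\subsection{Adams operations}
Fix $k\ge1$, and let $R'\subset\C$ be generated by $1/k$ and the roots of unity whose order divides a power of $k$. This ring is free over $\Z[1/k]$, so extending scalars to it loses nothing.

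Take $H=G_0$, and $H'=K^{(k)}$ over $R'$. Let $r_p=1$ if $p\mid k$ and $r_p=0$ otherwise. Then \eqref{e.height} holds by Lemma \ref{l.group}(1). With $\gamma$ as before, put $c=e_\cX\psi^k$ and $\epsilon(\chi)=\chi(\gamma)$. This gives
$$u_1=\langle k\rangle,\qquad u_\chi=1-\chi(\gamma)^{-1}z^{-k}.$$
These are units, because in a field over $R'$ they have no common zero with $z^n-1$ for $n$ prime to $k$.

The class $u_1(V)$ is Bott's class $\theta^k(V^*)$. The map $\tau_Y$ of Theorem \ref{t.rr}(3) is the homological Adams operation $\psi_k$, as in \cite{So}. That is, it commutes with proper push-forward and equals $\psi^k/\theta^k(T^*)$ on smooth schemes. For a bundle $V$ on $\cX_h$ put $\psi^k_h(V)=\sum_\chi\chi(\gamma)\psi^k(V_\chi)$. Formula \eqref{e.main} becomes the following.

\begin{cor}\label{c.adams}
For every $k\ge1$ and $\alpha\in K^G(X)$,
$$\psi_k(\alpha^G)=\sum_{[h]}\left(\frac{\psi^k_h(\alpha)}{\psi^k_h(\lambda_{-1}N_h^*)\,\theta^k(T_h^*)}\right)^{Z(h)}\quad\text{in }G_0(Y)\otimes R'.$$
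The sum is over conjugacy classes of elements of $G$ whose order divides a power of $k$. Each fraction is computed in the direct factor $K^{(k)}(\cX_h)$ of $K^{Z(h)}(X^h)\otimes R'$, and its invariants are pushed forward to $Y$.
\end{cor}

If $k$ is prime to the orders of the stabilizers, then only $h=1$ occurs and $e_\cX=1$. This gives \eqref{e.intro}.

\subsection{Morava $E$-theory}
Let $F$ be the universal deformation of a formal group law of height $n$ over a perfect field of characteristic $p$. Let $R$ be its Lubin-Tate ring, $I$ the maximal ideal, and $R'$ an algebraically closed field containing $R$. Take $H=A$, $H'=\widehat{CH}$ and $\Lambda=\Z_p^n$. Then \eqref{e.height} holds.

Let $\Td_F$ be the multiplicative class of the series $t/\exp_F(t)$. By the universal property of cobordism \cite{LM}, the rule $[g\colon Z\to U]\mapsto g_*\Td_F(T_Z)$ defines, for each scheme $U$, an $R$-linear map
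$$\tau_U\colon\Omega_*(U)\otimes_\LL R\to CH_*(U)\otimes R[1/p].$$
These maps commute with proper push-forward, and for smooth $U$ the map $\tau_U/\Td_F(T_U)$ is a natural ring homomorphism.

The source of $\tau_U$ is generated by cycles with $\dim Z\le\dim U$, so its denominators are bounded. Hence $\tau_U$ extends to $A(U)\to\widehat{CH}(U)$. This defines $\tau_Y$. Applying $\tau_U/\Td_F(T_U)$ to the schemes $U_j(V)$ defines $c$ on smooth stacks, and $c(x(L))=\exp_F(c_1L)$.

The group scheme $\G[p^a]$ is finite and free of rank $p^{na}$, and it is \'etale over $R'$. So we can choose an isomorphism $\chi\mapsto\epsilon_\chi$ from the character group of $\Lambda$ to $\G[p^\infty](R')$. By \eqref{e.gerbe}, $A(B(\Lambda/p^a\Lambda))=\co(\G[p^a]^n)$, so this choice defines $\epsilon$.

We have $u_1=\exp_F(t)/t$. For $\chi\ne1$ we have $u_\chi=\exp_F(t)+_F\epsilon_\chi$, where the sum is defined by Weierstrass division in the second variable. Its constant term is nonzero, so $\ch$ is admissible.

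\begin{cor}\label{c.morava}
Every $\alpha\in A([X/G])$ has a canonical push-forward $\pi_*\alpha\in A(Y)$, and
$$\tau_Y(\pi_*\alpha)=\sum_{[h]}\pi_{h*}\left(\frac{\ch(\alpha)|_{\cX_h}\,\Td_F(T_h)}{\prod_{\chi\ne1}\prod_t(\exp_F(t)+_F\epsilon_\chi)}\right)\quad\text{in }\widehat{CH}(Y).$$
Here $[h]$ runs over conjugacy classes of commuting $n$-tuples of elements of $G$ of $p$-power order, and $t$ runs over the Chern roots of $N_{h,\chi}$. If $Y$ is complete, the degree of the right side lies in $R$.
\end{cor}

The last assertion holds because this degree is the push-forward of $\alpha$ to $A(\mathrm{pt})=R$.

\subsection{Simplicial toric varieties}
Let $Y$ be a simplicial toric variety whose rays span the ambient vector space, and let $Y=W/G$ be Cox's presentation \cite{Cox}. Each ray $\rho$ gives a coordinate on $W$, of weight $a_\rho$ for $G$. Let $L_\rho$ be the corresponding line bundle on $[W/G]$, and let $D_\rho\in CH^1(Y)_\Q$ be the class of the corresponding divisor. For a cone $\sigma$, let $G_\sigma$ be the common kernel of the $a_\rho$ with $\rho\not\subset\sigma$. The next result gives two analogues of the Todd class formula of \cite{BV} and \cite[Theorem 4.2]{EG03}.

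\begin{thm}
(1) For every $k\ge1$, in the notation of Corollary \ref{c.adams},
$$\psi_k[\co_Y]=k^{\dim G}\sum_h\left(\prod_\rho\frac{1-L_\rho^{-1}}{1-a_\rho(h)^{-1}L_\rho^{-k}}\right)^G.$$
Here $h$ runs over the elements of $\bigcup G_\sigma$ whose order divides a power of $k$. The product is computed in $K^{(k)}([W/G])$, and a factor with $a_\rho(h)=1$ means $\langle k\rangle(L_\rho)^{-1}$.

(2) In the notation of Corollary \ref{c.morava},
$$\tau_Y(\pi_*1)=\sum_h\prod_\rho\frac{D_\rho}{\exp_F(D_\rho)+_F\epsilon_{a_\rho\circ h}},$$
where $h$ runs over the homomorphisms $\Z_p^n\to G$ with image in some $G_\sigma$. If $Y$ is complete, the degree of this class lies in the Lubin-Tate ring.
\end{thm}
\begin{proof}
The locus $W^h$ is cut out transversally by the coordinates with $a_\rho\circ h\ne1$. It is nonempty exactly when the image of $h$ lies in some $G_\sigma$. Thus $N_h$ is the sum of the corresponding $L_\rho$. The bundle $T_h$ is the quotient of the sum of the remaining $L_\rho$ by a trivial bundle of rank $\dim G$.

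In \eqref{e.main}, push forward first to $[W/G]$. This multiplies the $h$-term by $\eu(N_h)$, which supplies the numerators for the rays with $a_\rho\circ h\ne1$. The trivial bundle contributes $u_1(0)^{\dim G}$, which is $k^{\dim G}$ in (1) and $1$ in (2). This proves (1).

For (2), the construction of Section 3 is compatible with the map $CH_*\otimes\Q\to\widehat{CH}$. So $\pi_*$ takes a polynomial in the $c_1(L_\rho)$ to the same polynomial in the $D_\rho$, as in \cite[\S4.2]{EG03}.
\end{proof}

\end{document}
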